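# SYK-Schur duality with matter: All double scaled SYK correlators from $\mathcal N=2$ quiver gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the SYK-Schur duality of Gaiotto and Verlinde to the double scaled SYK model with arbitrary matter operators. The sector with $k$ open matter chords is the real Schur quantization of the linear quiver $SU(2)^{k+1}$, with the chord number measured by the minimal 't Hooft line. A crossing of two matter chords is an S-duality wall. Every single-trace correlator, in any operator ordering, is then a finite sum of explicit half-indices.

## 1 Introduction and Summary

Gaiotto and Verlinde [1] showed that the moments of the Hamiltonian of the double scaled SYK model (DSSYK) are Schur half-indices of pure $\mathcal N=2$ $SU(2)$ gauge theory. They also matched the operator algebras and Hilbert spaces, in the sector without open matter chords. For a single matter chord they proposed a 3d interface. They left open whether the out-of-time-order correlator (OTOC) is a half-index, and whether the complete DSSYK operator algebra has a gauge theory realization.

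We answer both questions at the level of half-indices, by deriving an exact correspondence between:

**(A)** All single-trace DSSYK correlators of the Hamiltonian and any number of matter operators of arbitrary positive dimensions.

**(B)** Schur half-indices of the linear quivers $SU(2)^{k+1}$ with Neumann boundary conditions, decorated by line defects, S-duality walls, and interfaces that add or remove an end node.

The duality of [1] is the case $k=0$.

### Double scaled SYK

Let $H$ be the SYK Hamiltonian of order $p$ in $N$ Majorana fermions, with $q=e^{-2p^2/N}$ fixed as $N\to\infty$. Our $q$ is the $\mathfrak q$ of [1]. Let $\mathcal O_a$ be independent random operators of even order $p\Delta_a$, and normalize $\langle H^2\rangle=\langle\mathcal O_a^2\rangle=1$.

Our starting point is the chord rule of [2]. A correlator is a sum over pairings of equal operators on a circle. Each $HH$ crossing has weight $q$, each $H\mathcal O_a$ crossing has weight $t_a=q^{\Delta_a}$, and each $\mathcal O_a\mathcal O_b$ crossing has weight $q^{\Delta_a\Delta_b}$. We set $w=\sqrt{1-q}\,H$.

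For distinct flavors $a_1,\dots,a_k$, the $k$-particle sector is spanned by the states
$$f_0(w)\,\mathcal O_{a_1}f_1(w)\cdots\mathcal O_{a_k}f_k(w)\,|0\rangle ,\tag{1.1}$$
with $f_j$ polynomials. The operator $\mathbf n$ counts the open Hamiltonian chords of a state [6].

### Schur correlation functions

We write $(z)_\infty=\prod_{j\ge0}(1-zq^j)$. An exponent $\pm$ always denotes a product over both signs. For $x=e^{i\theta}$ with $0\le\theta\le\pi$, define
$$d\mu(x)=(q)_\infty(x^{\pm2})_\infty\frac{d\theta}{2\pi},\qquad K_t(x,y)=\frac{(t^2)_\infty}{(t\,x^\pm y^\pm)_\infty},\qquad g_z(x)=\frac1{(z\,x^\pm)_\infty}.\tag{1.2}$$

The quiver has gauge fugacities $x_0,\dots,x_k$ and Wilson lines $w_j=x_j+x_j^{-1}$. Nodes $j-1$ and $j$ are joined by a bifundamental hypermultiplet with mass fugacity $t_j\in(0,1)$, which we identify with $t_{a_j}$. We denote by $T$ the 't Hooft line with minimal flux in every node.

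We establish three results.

**I. Hilbert spaces and algebras.** The map sending (1.1) to the boundary Wilson line $\prod_jf_j(w_j)$ is an isometry onto the Schur module of the quiver. Under this map
$$\boxed{\;T=q^{-\mathbf n/2}\;}\tag{1.3}$$
Hence the $*$-algebra generated by $T$ and the Wilson lines equals the one generated by $q^{-\mathbf n/2}$ and Hamiltonian insertions. It acts irreducibly, contains the 't Hooft line of every conformal node, and is preserved by the S-dualities that exchange neighboring masses.

**II. Crossings.** The crossing of two adjacent matter chords with weights $s=t_i$ and $t=t_{i+1}$ is the S-duality wall $B_i$ of node $i$. Its kernel is a half-index of 3d $U(1)$ gauge theory with four flavors. It commutes with $w_j$ for $j\ne i$, and is fixed by
$$\boxed{\;B_i\,g_z(x_i)=\frac{g_{sz}(x_{i-1})\,g_{tz}(x_{i+1})}{g_{stz}(x_i)}\;}\tag{1.4}$$

**III. All correlators.** Let $\iota_a$ add a node at the left end of the quiver, attached with mass $t_a$, and let $\iota^\dagger$ remove the left node. On the direct sum of the quiver modules for all flavor strings $a_1\dots a_k$, the operators
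$$\boxed{\;\hat H=\frac{w_0}{\sqrt{1-q}},\qquad \hat{\mathcal O}_a=\iota_a+\sum_{j:\,a_j=a}q^{\Delta_a(\Delta_{a_1}+\dots+\Delta_{a_{j-1}})}\;\iota^\dagger B_1B_2\cdots B_{j-1}\;}\tag{1.5}$$
reproduce every correlator in (A).

We prove these statements as identities between chord sums, explicit integrals and difference operators. Their gauge theory reading uses the standard rules for half-indices and line defects [15–17], which we do not rederive.

### Relation to earlier work

The duality of [1] has been extended to pure $SU(N)$, with a colored chord model and domain walls for the matter two-point function [3]. It has also been extended to a single $SU(2)$ with hypermultiplets, which corresponds to special states or deformations of DSSYK [4,5]. To our knowledge, neither the multi-particle sectors nor the crossed correlators have been given a gauge theory dual.

Several ingredients are known on the DSSYK side. Uncrossed correlators and the OTOC were computed in [2], where general diagrammatic rules were also proposed. The multi-particle Hilbert space is due to Lin [6]. Its spectral factorization, which underlies the isometry in I, was developed in [9]. The description of crossings by a quantum group $R$-matrix obeying the Yang-Baxter equation appears in [7,8]. Degenerate chords were studied in [10].

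On the other side, the duality wall theory is due to Le Floch [11]. The quiver measure is a special case of the Gasper-Rahman weight, for which Iliev constructed difference operators of the same type as $T^2$ [13]. Braid actions on Askey-Wilson algebras, and their relation to skein algebras, appear in [14].

What is new here is the quiver dictionary (1.3), the product formula (1.4) with its identification as a duality wall, and the resulting realization (1.5) of the full model.

Sections 2 and 3 treat the gauge theory. Section 4 derives the match of Hilbert spaces and algebras. Section 5 treats crossings and general correlators.

## 2 Schur correlators in $SU(2)$ linear quivers

### 2.1 Schur half-index

We impose Neumann boundary conditions on the gauge fields and on one chiral half of each hypermultiplet. Boundary Wilson lines span the module $\mathcal M=\mathbb C[w_0,\dots,w_k]$. Real Schur quantization [15] equips it with the half-index as inner product:
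$$\langle G|F\rangle=\int\bar G\,F\,d\nu,\qquad d\nu=\prod_{j=0}^kd\mu(x_j)\prod_{j=1}^kK_{t_j}(x_{j-1},x_j).\tag{2.1}$$
The measure is positive. The constants $(t_j^2)_\infty$ normalize it to total mass one.

We use the following classical facts [12]. The $q$-Hermite polynomials $P_n$ are monic in $w=x+x^{-1}$ and obey $wP_n=P_{n+1}+(1-q^n)P_{n-1}$. They satisfy
$$g_z=\sum_n\frac{z^nP_n}{(q;q)_n},\qquad\int P_nP_m\,d\mu=(q;q)_n\delta_{nm},\qquad\int d\mu(x)\,K_t(x,y)P_n(x)=t^nP_n(y).\tag{2.2}$$
The Askey-Wilson integral with parameters $\alpha,\beta,ty,t/y$ gives, for $|\alpha|,|\beta|<1$,
$$\int d\mu(x)\,K_t(x,y)\,g_\alpha(x)g_\beta(x)=\frac{(t^2\alpha\beta)_\infty}{(\alpha\beta)_\infty}\,g_{t\alpha}(y)\,g_{t\beta}(y).\tag{2.3}$$

### 2.2 The minimal 't Hooft line

The flux $(\frac12,\dots,\frac12)$ is a minuscule coweight of $SU(2)^{k+1}/\mathbb Z_2$, so there is no monopole bubbling. The corresponding line is a sum over Weyl images, weighted by one-loop factors. Let $U_j$ be the shift $x_j\to q^{1/2}x_j$. Then
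$$T=\sum_{\sigma\in\{\pm1\}^{k+1}}c_\sigma\prod_jU_j^{\sigma_j},\qquad c_\sigma=\frac{\prod_{j=1}^k\big(1-t_j\,x_{j-1}^{\sigma_{j-1}}x_j^{\sigma_j}\big)}{\prod_{j=0}^k\big(1-x_j^{2\sigma_j}\big)}.\tag{2.4}$$
For $k=0$ this is $q^{1/4}$ times the line $T_0$ of [1].

Let $V_n$ be the orthogonal complement of the polynomials of total degree $<n$ inside those of total degree $\le n$. We claim that
$$T\big|_{V_n}=q^{-n/2}.\tag{2.5}$$

*Triangularity.* Define
$$E_j^a=\sum_{\sigma=\pm1}\frac{x_j^{a\sigma}}{1-x_j^{2\sigma}}\,U_j^\sigma,\qquad E^af(x)=\frac{x^{a-1}f(q^{1/2}x)-x^{1-a}f(q^{-1/2}x)}{x^{-1}-x},$$
where $a$ is an integer label. The second form shows that $E^a$ preserves $\mathbb C[w]$. It also shows that $E^0w^n=q^{-n/2}w^n+\text{lower}$, that $E^1$ lowers the degree, and that $E^2$ does not raise it.

Expanding the numerator of $c_\sigma$ gives
$$T=\sum_{\epsilon_1,\dots,\epsilon_k\in\{0,1\}}\ \prod_{j=1}^k(-t_j)^{\epsilon_j}\prod_{j=0}^kE_j^{\,\epsilon_j+\epsilon_{j+1}},\qquad\epsilon_0=\epsilon_{k+1}=0.\tag{2.6}$$
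Every term with $\epsilon\ne0$ contains a factor $E^1$. So $T$ preserves $\mathcal M$, and it multiplies a monomial of degree $n$ by $q^{-n/2}$ up to lower degree.

*Hermiticity.* Extend the integrals in (2.1) to full circles, and let $W$ be the density of $\nu$. Fix $\sigma$ and put $y_j=x_j^{\sigma_j}$, $p_j=y_{j-1}y_j$ and $\rho_j=y_{j-1}/y_j$. Up to a constant independent of $\sigma$,
$$Wc_\sigma=\frac{\prod_j(qy_j^2)_\infty(y_j^{-2})_\infty}{\prod_j(qt_jp_j)_\infty\,(t_j/p_j)_\infty\,(t_j\rho_j^\pm)_\infty}.$$

Move all contours together from $|y_j|=1$ to $|y_j|=q^{-1/2}$. Along the way $|\rho_j|=1$ and $1\le|p_j|\le q^{-1}$. Since $t_j<1$, no pole is crossed.

The substitution $y_j\to q^{-1/2}y_j$ restores the contours. It turns $Wc_\sigma$ into $Wc_{-\sigma}$, and it moves the shift from $F$ to $G$ with the opposite sign. Summing over $\sigma$ gives $\int G\,(TF)\,d\nu=\int(TG)\,F\,d\nu$. Since $T$ has real coefficients, it is Hermitian.

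Now let $F\in V_n$. By triangularity, $TF-q^{-n/2}F$ has degree $<n$. By Hermiticity, it is orthogonal to all polynomials of degree $<n$. It therefore vanishes, which proves (2.5).

### 2.3 The algebra of line defects

Let $\mathcal A$ be the algebra of difference operators generated by $T$ and $w_0,\dots,w_k$. For $k=0$ this is the algebra $\mathcal A'$ of [1].

The action on $\mathcal M$ is faithful. Indeed, finitely many shifts of a generic point have distinct $w$-coordinates, so polynomials can take arbitrary values on them.

The action is also irreducible. By (2.5), a submodule contains the $V_n$ components of each of its elements. If it contains $F\neq0$, it contains $\bar FF$, whose $V_0$ component is $\langle F|F\rangle>0$. It thus contains $1$, and hence all of $\mathcal M$.

For $e\in\mathbb Z^{k+1}$, let $T_e$ be the dyonic line obtained by inserting $\prod_jx_j^{e_j\sigma_j}$ in (2.4). With $\delta_j$ the unit vectors, we have
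$$w_jT_e=T_{e+\delta_j}+T_{e-\delta_j},\qquad T_ew_j=q^{1/2}T_{e+\delta_j}+q^{-1/2}T_{e-\delta_j}.\tag{2.7}$$
So every $T_e$ lies in $\mathcal A$.

An interior node $0<i<k$ has four flavors. Its 't Hooft line is the Askey-Wilson operator [17]
$$L_i=\frac{q^{1/2}}{t_it_{i+1}}\sum_{\sigma=\pm1}Y_i(x_i^\sigma)\,(U_i^{2\sigma}-1)+m(t_it_{i+1}),\tag{2.8}$$
where
$$Y_i(x)=\frac{(1-t_i\,x\,x_{i-1}^\pm)(1-t_{i+1}\,x\,x_{i+1}^\pm)}{(1-x^2)(1-qx^2)},\qquad m(t)=q^{-1/2}t+q^{1/2}t^{-1}.$$

Its eigenfunctions are the monic Askey-Wilson polynomials $p_n(w_i)$ with parameters $t_ix_{i-1}^{\pm1}$ and $t_{i+1}x_{i+1}^{\pm1}$. Their coefficients are polynomials in $w_{i-1}$ and $w_{i+1}$, and they are orthogonal for the $x_i$ integral in (2.1). Moreover [12],
$$L_i\,p_n=m(q^nt_it_{i+1})\,p_n,\qquad p_1=w_i-\frac{t_i(1-t_{i+1}^2)\,w_{i-1}+t_{i+1}(1-t_i^2)\,w_{i+1}}{1-t_i^2t_{i+1}^2}.\tag{2.9}$$
In particular $L_i$ is Hermitian.

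We now show that $L_i\in\mathcal A$. Direct multiplication gives
$$E^aE^b=\sum_\sigma\left[\frac{q^{b/2}\,x^{(a+b)\sigma}}{(1-x^{2\sigma})(1-qx^{2\sigma})}\,U^{2\sigma}+\frac{q^{-b/2}\,x^{(a-b)\sigma}}{(1-x^{2\sigma})(1-q^{-1}x^{-2\sigma})}\right].\tag{2.10}$$
Put $\omega_{01}=1$, $\omega_{10}=-q^{1/2}$ and $\omega_{00}=\omega_{11}=0$. The shifts cancel in the combination
$$\sum_{\epsilon,\epsilon'}\omega_{\epsilon\epsilon'}\,E^{a+\epsilon}E^{b+\epsilon'}=q^{(1-b)/2}\,\frac{x^{a-b}-x^{b-a}}{x-x^{-1}}.\tag{2.11}$$
For $a,b\in\{0,1\}$ the right side equals $-\omega_{ab}$.

Consider the element of $\mathcal A$
$$\Lambda=\sum\omega_{\epsilon\epsilon'}\,\omega_{\eta\eta'}\;T_{\delta_{i-1}+\delta_{i+1}+\epsilon\delta_0+\eta\delta_k}\;T_{\epsilon'\delta_0+\eta'\delta_k}.$$
Expand both factors as in (2.6), and apply (2.11) node by node from the left. Each node $j<i-1$ passes the form $\omega$ to the next link, multiplied by $t_{j+1}$.

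At node $i-1$ we have $a=1+\epsilon_i$ and $b=\epsilon_i'$. Including the link factor, the values for $(\epsilon_i,\epsilon_i')=(0,0),(1,0),(0,1),(1,1)$ are
$$q^{1/2},\qquad-q^{1/2}t_i\,w_{i-1},\qquad0,\qquad t_i^2.$$
By (2.10), in the coefficient of $U_i^{2\sigma}$ these are multiplied by $q^{\epsilon_i'/2}x_i^{(\epsilon_i+\epsilon'_i)\sigma}$. They then sum to $q^{1/2}(1-t_ix_i^\sigma x_{i-1}^\pm)$.

The same computation applies from the right. Hence
$$\Lambda=q\prod_{j\ne i,i+1}t_j\;\sum_\sigma Y_i(x_i^\sigma)(U_i^{2\sigma}-1)+f$$
for some function $f$. Since $f=\Lambda\cdot1$ is a polynomial in the $w_j$, we conclude that $L_i\in\mathcal A$.

## 3 Class $\mathcal S$ description and the duality wall

The class $\mathcal S$ curve of the quiver is a sphere with two irregular and $k$ regular punctures [18]. The line $w_j$ separates the first irregular puncture and the first $j$ regular ones from the rest. The line $L_i$ encloses the regular punctures $i$ and $i+1$, and $T$ joins the two irregular punctures.

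Exchanging the punctures $i$ and $i+1$ is an S-duality of node $i$. In this section we write $x=x_i$, $x_-=x_{i-1}$ and $x_+=x_{i+1}$. The duality takes the masses $(t_i,t_{i+1})$ from $(s,t)$ to $(t,s)$.

### 3.1 Half-index of the wall

Let $\vartheta(y)=(y)_\infty(q/y)_\infty$ and choose $q<\kappa<1$. Define
$$S(x',x;x_-,x_+)=\frac{(q)_\infty}{\vartheta(\kappa x^\pm)}\oint\frac{dv}{2\pi iv}\;\frac{\vartheta(\kappa v^\pm)\;(st\,v\,x'^\pm)_\infty}{(x^\pm/v)_\infty\,(s\,v\,x_-^\pm)_\infty\,(t\,v\,x_+^\pm)_\infty},\tag{3.1}$$
where the contour is a circle with $1<|v|<1/\max(s,t)$.

By the rules of [16], this is the half-index of a 3d $\mathcal N=2$ $U(1)$ gauge theory with Neumann boundary conditions and the following fields:

- four Neumann chirals of charge $+1$;
- a Neumann doublet of $SU(2)_x$ of charge $-1$;
- a Dirichlet doublet of $SU(2)_{x'}$ of charge $-1$;
- on the boundary, a neutral 2d chiral doublet and two Fermi multiplets. The latter cancel the $U(1)$ gauge anomaly, since $-\frac62+\frac22+2=0$.

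The 3d fields are those of Le Floch's S-duality wall for $SU(2)$ with four flavors [11]. The mesons have fugacities $sxx_-$, $txx_+$, $(q/t)x'x_-$, $(q/s)x'x_+$ and their Weyl images. These are the values required by the cubic couplings of [11] to hypermultiplets with masses $(s,t)$ on one side and $(t,s)$ on the other.

We define the wall operator by
$$(B_iF)(\dots,x',\dots)=\int d\mu(x)\,S(x',x;x_-,x_+)\,F(\dots,x,\dots).\tag{3.2}$$

To evaluate it, we use the Askey-Roy integral [19] with one parameter set to zero. For $|x|=1$ and $1<|v|<1/|\alpha|$ it reads
$$\frac{(q)_\infty}{\vartheta(\kappa x^\pm)}\oint\frac{dv}{2\pi iv}\,\frac{\vartheta(\kappa v^\pm)}{(x^\pm/v)_\infty}\,\frac1{(\alpha v)_\infty}=g_\alpha(x).$$
Expanding in $\alpha$ shows that this transform sends $v^n$ to $P_n(x)$ for all $n\ge0$.

The remaining factor in (3.1) is
$$h(v)=\frac{g_{sv}(x_-)\,g_{tv}(x_+)}{g_{stv}(x')}=\sum_nh_nv^n,$$
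and the series converges uniformly on the contour. Therefore $S=\sum_nh_nP_n(x)$, independently of $\kappa$. Orthogonality gives $B_iP_n=(q;q)_nh_n$, which is (1.4). In particular, $B_i$ maps polynomials to polynomials.

### 3.2 Action on line defects

The wall should turn the Wilson line into a dyonic line. We claim that $B_iw_i=D_iB_i$, with
$$D_i=-\frac q{st}\sum_\sigma x^\sigma\,Y_i(x^\sigma)\,(U_i^{2\sigma}-1)+s\,w_{i-1}+t\,w_{i+1}-st\,w_i.\tag{3.3}$$
In this subsection $Y_i$ and $L_i$ are taken at the final masses $(t,s)$.

It suffices to test the claim on $g_z$, which obeys $wg_z=(z+z^{-1})g_z-z^{-1}g_{qz}$. Apply both sides to $g_z$ and divide by $B_ig_z$. The claim becomes
$$z+\frac1z-\frac{(1-szx_-^\pm)(1-tzx_+^\pm)}{z\,(1-stz\,x^\pm)}=s\,w_{i-1}+t\,w_{i+1}-st\,w_i+\sum_\sigma\frac{z\,(1-qx^{2\sigma})\,Y_i(x^\sigma)}{1-stz\,x^\sigma}.$$
Both sides are rational in $z$, bounded at infinity, and equal at $z=0$. Their only poles are simple ones at $stzx^\sigma=1$. There the coefficient of $(1-stzx^\sigma)^{-1}$ on each side is
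$$\frac{(1-t\,x^\sigma x_-^\pm)(1-s\,x^\sigma x_+^\pm)}{st\,x^\sigma\,(1-x^{2\sigma})}.$$
The two sides therefore agree.

Next put $C_i=m(s)\,w_{i-1}+m(t)\,w_{i+1}$. Then
$$q^{1/2}L_iw_i-q^{-1/2}w_iL_i=-(q-q^{-1})\,D_i+(q^{1/2}-q^{-1/2})\,C_i.\tag{3.4}$$
To check this, note that the coefficient of $U_i^{2\sigma}$ on each side is $(q^2-1)\,x^\sigma Y_i(x^\sigma)/st$. By (2.9), each side sends the constant $1$ to
$$(q-q^{-1})\,st\,w_i+(q-1)\big[(s^{-1}-s)\,w_{i-1}+(t^{-1}-t)\,w_{i+1}\big].$$
So the terms without shifts also agree.

It follows that $D_i\in\mathcal A$. Combining (3.4) with its adjoint gives
$$L_iw_i=-q^{1/2}D_i-q^{-1/2}D_i^\dagger+C_i.\tag{3.5}$$
Up to sign conventions for loops, this is the skein relation of the four-punctured sphere [20]. In the language of $SL(2,\mathbb C)$ Chern-Simons theory, a matter chord is thus a regular puncture whose holonomy has trace $m(q^\Delta)$.

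### 3.3 Reality structure

Gaiotto and Verlinde list two reflections of the curve that give the same $*$-structure for $k=0$. One fixes the irregular punctures and the other exchanges them. They adopt the second.

Matter distinguishes the two choices. For $k\ge1$, a reflection exchanging the irregular punctures would exchange the distinct lines $w_0$ and $w_k$. Both lines are Hermitian in (2.1). So only the first reflection can extend to the sectors considered here. Its quotient is a disk with both irregular singularities on the boundary.

## 4 Duality between Schur quantization and the multi-particle sectors

### 4.1 Chord states

Fix the pairing of the matter operators, and give each matter chord its own label. We obtain a cyclic word in $w$ and the $\mathcal O_a$ in which every label occurs twice. Define
$$Z(\text{word})=\sum_{\text{pairings of the }w\text{'s}}(1-q)^{\#\,w\text{-chords}}\;q^{\#\,ww\text{ crossings}}\;\prod_at_a^{\#\,wa\text{ crossings}}.\tag{4.1}$$
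This is invariant under rotation and reversal of the word. A physical correlator is the sum of $Z$ over matter pairings, weighted by $q^{\Delta_a\Delta_b}$ for each crossing pair of matter chords.

A *segment* $X$ is a consecutive part of a word. Its *open* labels $a_1,\dots,a_k$ are those occurring once in it. Choose which letters $w$ of $X$ are paired with each other. This leaves $n_j$ open $w$-chords in the $j$-th gap between open labels.

The crossings of any chord with both ends in $X$ are determined inside $X$. Summing the weights of these chords gives a vector $|X\rangle$ in the span of Lin's chord states $|n_0,\dots,n_k\rangle$. By construction, $Z$ depends on the segment only through $|X\rangle$. We write $X\simeq X'$ when the two vectors agree, and we set $\mathbf n=\sum_jn_j$.

We need three consequences.

**(a)** Read a polynomial $F\in\mathcal M$ as a combination of segments, as in (1.1). The monomial $\prod_jw_j^{n_j}$ gives $|n_0,\dots,n_k\rangle$ plus states of smaller $\mathbf n$. So polynomials of degree $\le n$ correspond bijectively to states with $\mathbf n\le n$. In particular, every segment is equivalent to a polynomial.

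**(b)** Let $\tilde X$ denote the reversed segment. The chord inner product $Z(\tilde X'X)$ vanishes between states of different $\mathbf n$, since the open chords of the two halves must be joined. This holds even if the open labels of $X$ and $X'$ are ordered differently.

**(c)** A matter chord enclosing $X$ crosses each open $w$-chord of $X$ and no other $w$-chord. Hence
$$|\mathcal O_bX\mathcal O_b\rangle=t_b^{\,\mathbf n}\,|X\rangle.\tag{4.2}$$

### 4.2 Matching the modules and algebras

For $k=0$ the chord rule gives $w|n\rangle=|n+1\rangle+(1-q^n)|n-1\rangle$, so $P_n(w)\simeq|n\rangle$. By (4.2) and (2.2),
$$\mathcal O_b\,f\,\mathcal O_b\simeq\int d\mu(x)\,K_{t_b}(x,\cdot)\,f(x),\qquad Z(f)=\int f\,d\mu.\tag{4.3}$$

Let $F=\prod_jf_j(w_j)$ and $G=\prod_jf'_j(w_j)$ belong to the same sector. The word $\tilde GF$ has $k$ nested matter chords, and the innermost one encloses $f_0'f_0$. Applying (4.3) from the inside out gives the known ladder formula
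$$Z(\tilde GF)=\int G\,F\,d\nu.\tag{4.4}$$
So the chord inner product is the half-index (2.1).

By (a) and (b), the eigenspace $\mathbf n=n$ is exactly $V_n$. Comparing with (2.5) proves (1.3). Multiplication by $w_j$ inserts $\sqrt{1-q}\,H$ in the $j$-th gap; in particular, $w_0$ and $w_k$ are the left and right Hamiltonians. The generators, the modules and the inner products therefore all agree.

By (4.2), $T^2$ is the contraction of two formal operators $\mathcal O_{-1}$. This is the dictionary of [1], now valid in every sector. Result I is proved, apart from the duality invariance of $\mathcal A$, which we obtain in Section 5.2.

## 5 Correlators with matter operators

### 5.1 Crossing two matter chords

The key step is the following rule.

> **Uncrossing rule.** Suppose a word contains the segment $F=f_0\,\mathcal O_af_1\,\mathcal O_bf_2$, and the chords $a$ and $b$ cross. Let $t_a=s$ and $t_b=t$. Then $Z$ is unchanged if $F$ is replaced by $B_1F$, read as a combination of segments with the labels in the order $b,a$.

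In the new word the chords $a$ and $b$ no longer cross.

To prove the rule, note that the complement of $F$ is a segment whose only open labels are $a$ and $b$. By (a), we may replace it by a polynomial in both words. Because the chords cross, the matter letter preceding $F$ is then $\mathcal O_b$. It is therefore enough to show that
$$\mathcal O_b\;g_\alpha\,\mathcal O_a\,g_z\,\mathcal O_b\ \simeq\ \mathcal O_b\;g_\alpha\,g_{sz}\,\mathcal O_b\;g_{stz}^{-1}\,\mathcal O_a\,g_{tz}\tag{5.1}$$
as power series in $\alpha$ and $z$. Here we have used (1.4) on the right.

Start with the left side. In $P_m\mathcal O_aP_n$ there are no pairings within either block. Suppose $j$ chords join the two blocks. They cross $a$, giving $s^j$. Their own weights and mutual crossings sum to $(1-q)^j[j]_q!=(q;q)_j$. Their crossings with the open chords give one $q$-binomial for each block. Thus
$$|P_m\mathcal O_aP_n\rangle=\sum_js^j\,(q;q)_j\binom mj_q\binom nj_q\,|m-j,n-j\rangle.$$
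Summing over $m$ and $n$, we get
$$|g_\alpha\mathcal O_ag_z\rangle=\frac1{(s\alpha z)_\infty}\sum_{m,n}\frac{\alpha^mz^n}{(q;q)_m(q;q)_n}\,|m,n\rangle.$$

The enclosing chord $b$ acts as $t^{\mathbf n}$, which rescales $\alpha$ and $z$ inside the sum. The left side of (5.1) is therefore equivalent to
$$\frac{(st^2\alpha z)_\infty}{(s\alpha z)_\infty}\;g_{t\alpha}\,\mathcal O_a\,g_{tz}.\tag{5.2}$$

On the right side, (4.3) and (2.3) give
$$\mathcal O_b\,g_\alpha g_{sz}\,\mathcal O_b\simeq\frac{(st^2\alpha z)_\infty}{(s\alpha z)_\infty}\,g_{t\alpha}\,g_{stz}.$$
The factor $g_{stz}$ cancels, and we obtain (5.2) again. This proves the rule. Together with Section 3.1, it proves result II.

### 5.2 Braiding and S-duality

Let $F$ and $G$ belong to sectors related by exchanging the labels $i$ and $i+1$. The uncrossing rule and (4.4) give
$$Z(\tilde GF)=\int G\,(B_iF)\,d\nu.\tag{5.3}$$
Reversal invariance of $Z$ shows that $B_i^\dagger$ is the wall with $s$ and $t$ exchanged. By (b), $B_i$ maps $V_n$ to $V_n$, so $B_iT=TB_i$.

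Now let $G$ have three consecutive labels reversed relative to $F$. The three crossings can be removed in two orders, and both compute $Z(\tilde GF)$. Since $G$ is arbitrary,
$$B_iB_{i+1}B_i=B_{i+1}B_iB_{i+1}.\tag{5.4}$$

By (1.4), $B_iw_i^n=\gamma_nw_i^n$ up to lower powers of $w_i$, where
$$\gamma_n=(-st)^nq^{n(n-1)/2}.$$
So $B_i$ is invertible on polynomials. Since $B_i^\dagger$ is triangular too, $B_ip_n$ is orthogonal to everything of lower degree in $w_i$. Hence $B_ip_n=\gamma_np_n$, with the masses exchanged on the right, and $B_iL_i=L_iB_i$. Relation (5.4) and the eigenvalues $\gamma_n$ recover the $R$-matrix description of [7,8].

Conjugation by $B_i$ thus fixes $T$, $L_i$ and all $w_j$ with $j\ne i$, and it sends $w_i$ to $D_i\in\mathcal A$. Taking the adjoint of $B_iw_i=D_iB_i$ for the reverse wall shows that $B_i^{-1}w_iB_i$ also lies in $\mathcal A$. So the wall is an isomorphism between the line algebras of the two duality frames. This completes result I.

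### 5.3 Out-of-time-order four-point function

For $a\ne b$, equations (5.3) and (3.2) give
$$\boxed{\;\langle\mathcal O_bf_0\,\mathcal O_af_1\,\mathcal O_bf_2\,\mathcal O_af_3\rangle=q^{\Delta_a\Delta_b}\!\int\prod_{j=0}^3d\mu(x_j)f_j(w_j)\;K_t(x_0,x_3)\,K_s(x_3,x_2)\,S(x_3,x_1;x_0,x_2)\;}\tag{5.5}$$
The kernel is continuous on a compact domain, so the formula extends from polynomials to $f_j=e^{-\beta_jH}$.

The OTOC is thus the half-index of the $SU(2)^3$ quiver with one duality wall. This gives the 3d half-index form, asked for in [1], of the crossing kernel of [2].

As a check, take $f_1=g_z$, $f_3=g_\alpha$ and $f_0=f_2=1$. By (1.4) and (2.2), the integral equals $\int g_\alpha g_{stz}\,d\mu=1/(st\alpha z)_\infty$. This is the direct chord count, since each Hamiltonian chord must then cross both matter chords.

### 5.4 General correlators

Write $\mathcal M_{a_1\dots a_k}$ for the module with masses $t_{a_1},\dots,t_{a_k}$, where flavors may now repeat. Define
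$$(\iota_aF)(x_0,\dots,x_{k+1})=F(x_1,\dots,x_{k+1}),\qquad\iota^\dagger F=\int d\mu(x_0)\,K_{t_{a_1}}(x_0,x_1)\,F.\tag{5.6}$$
These map $\mathcal M_{a_1\dots a_k}$ to $\mathcal M_{aa_1\dots a_k}$ and $\mathcal M_{a_2\dots a_k}$ respectively. They describe the interface at which the end node and its hypermultiplet terminate with the boundary conditions of Section 2.1, while all other fields pass through.

Result III states that for any sequence $X_1,\dots,X_r$ of Hamiltonians and matter operators,
$$\langle X_1\cdots X_r\rangle=\int d\mu\;\big[\hat X_1\cdots\hat X_r\cdot1\big]_{k=0}.\tag{5.7}$$
Here $1$ lies in the module with $k=0$, and the bracket selects the component in that module.

To prove this, expand each $\hat{\mathcal O}_a$ using (1.5). Reading from the right, each matter operator either opens a chord or closes an open chord of the same flavor. The terms ending at $k=0$ are therefore in bijection with the matter pairings.

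Fix one pairing. We show by induction that the part of the word already read can be replaced by the polynomial $F$ computed so far, without changing $Z$. There are three cases for the next letter.

1. A letter $w$ multiplies $F$ by $w_0$.
2. A letter that opens a chord replaces $F$ by $\iota_aF$.
3. A letter closes the $j$-th open chord. That chord crosses the open chords $1,\dots,j-1$, since each has exactly one end between its endpoints. The uncrossing rule removes these crossings in turn and gives $B_1\cdots B_{j-1}F$. The chord now encloses only a polynomial in $w$, so (4.3) applies and gives $\iota^\dagger$.

Each matter crossing is met exactly once, when the first of its two chords closes. The prefactor in (1.5) supplies its weight $q^{\Delta_a\Delta_b}$. At the end, $Z(F)=\int F\,d\mu$. This proves (5.7).

Written out, a pairing with $m$ matter chords and $c$ crossings is a half-index with gauge group
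$$SU(2)^{1+m+c}\times U(1)^c.$$
Its integrand has one factor $K$ for each chord, one factor $S$ for each crossing, and one Wilson line for each Hamiltonian.

Two further statements follow. First, $B_i$ and $\iota^\dagger$ act on polynomials with coefficients polynomial in the $t_a$. In this algebraic form, (5.7) also holds for formal operators of negative dimension, in any crossed arrangement.

Second, compare case 3 with (4.2). For $F$ in a $k$-particle sector,
$$T^{-2\Delta_b}F=\iota^\dagger B_1\cdots B_k\,(F\mathcal O_b),\tag{5.8}$$
where $F\mathcal O_b$ is $F$ with a node of mass $t_b$ attached on the right. So the fractional power of the 't Hooft line, represented in [1] by a single interface, is in general obtained by carrying a regular puncture past all the others.

## 6 Conclusion

We have extended SYK-Schur duality from the sector without matter to all single-trace correlators of DSSYK. The dictionary is:

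| DSSYK | Gauge theory |
|---|---|
| $k$ open matter chords | linear quiver $SU(2)^{k+1}$ |
| dimension $\Delta$ | bifundamental fugacity $q^\Delta$ |
| Hamiltonian in the $j$-th gap | Wilson line $w_j$ |
| chord number, $q^{-\mathbf n/2}$ | minimal 't Hooft line $T$ |
| crossing of matter chords | S-duality wall $B_i$ |
| matter operator | the sum of interfaces (1.5) |

Several questions remain.

- We identified the interfaces and their boundary conditions through their half-indices. A construction of the junctions in the holomorphic-topological twist would lift (5.7) to a statement about spaces of local operators.
- We derived the skein relations (2.7) and (3.5) and a braid group action on $\mathcal A$. We have not proved that $\mathcal A$ is the entire skein algebra of the punctured curve, so the Chern-Simons side is less complete than the SYK-Schur side.
- The reflection selected by matter places the irregular singularities on the boundary of the disk. It would be useful to understand what this means for the de Sitter static patch picture suggested in [1].

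## References

[1] D. Gaiotto and H. Verlinde, *SYK-Schur duality: Double scaled SYK correlators from $\mathcal N=2$ supersymmetric gauge theory*, arXiv:2409.11551.

[2] M. Berkooz, M. Isachenkov, V. Narovlansky and G. Torrents, *Towards a full solution of the large N double-scaled SYK model*, arXiv:1811.02584.

[3] O. Lewis, M. Mezei, M. Sacchi and S. Schäfer-Nameki, *Schur connections: Chord counting, line operators, and indices*, arXiv:2506.17384.

[4] M. Berkooz, T. Kukolj and J. Seitz, *Comments on Class S(YK)*, arXiv:2507.12524.

[5] S. E. Aguilar-Gutierrez, T. Kukolj and J. Seitz, *q-Askey deformations of double-scaled SYK*, arXiv:2605.13956.

[6] H. W. Lin, *The bulk Hilbert space of double scaled SYK*, arXiv:2208.07032.

[7] H. W. Lin and D. Stanford, *A symmetry algebra in double-scaled SYK*, arXiv:2307.15725.

[8] J. van der Heijden, E. Verlinde and J. Xu, *Quantum symmetry and geometry in double-scaled SYK*, arXiv:2511.08743.

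[9] K. Okuyama, arXiv:2401.07403; J. Xu, arXiv:2411.04251; S. E. Aguilar-Gutierrez and J. Xu, arXiv:2506.19013.

[10] K. Hosomichi and M. Sato, *Degenerate chords in double-scaled SYK*, arXiv:2512.01177.

[11] B. Le Floch, *S-duality wall of SQCD from Toda braiding*, arXiv:1512.09128.

[12] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge (2004); R. Koekoek, P. Lesky and R. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer (2010), Ch. 14.

[13] G. Gasper and M. Rahman, *Some systems of multivariable orthogonal Askey-Wilson polynomials*, in *Theory and Applications of Special Functions*, Springer (2005); P. Iliev, arXiv:0801.4939.

[14] J. Cooke and A. Lacabanne, arXiv:2205.04414; N. Crampé, L. Frappat, L. Poulain d'Andecy and E. Ragoucy, arXiv:2303.17677.

[15] D. Gaiotto and J. Teschner, *Schur quantization and complex Chern-Simons theory*, arXiv:2406.09171.

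[16] C. Córdova, D. Gaiotto and S.-H. Shao, arXiv:1606.08429; T. Dimofte, D. Gaiotto and N. Paquette, arXiv:1712.07654.

[17] L. F. Alday, D. Gaiotto, S. Gukov, Y. Tachikawa and H. Verlinde, arXiv:0909.0945; Y. Ito, T. Okuda and M. Taki, arXiv:1111.4221.

[18] D. Gaiotto, arXiv:0904.2715; D. Gaiotto, G. Moore and A. Neitzke, arXiv:0907.3987.

[19] R. Askey and R. Roy, *More q-beta integrals*, Rocky Mountain J. Math. 16 (1986) 365; see also §4.11 of the book by Gasper and Rahman in [12].

[20] D. Bullock and J. Przytycki, *Multiplicative structure of Kauffman bracket skein module quantizations*, Proc. Amer. Math. Soc. 128 (2000) 923.
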